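# A short proof of the Lentner–Vocke theorem on Borel subalgebras of quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lentner and Vocke attach a family of right coideals of $U_q(\mathfrak g)$ to every set of pairwise orthogonal simple roots. They show that these are Borel subalgebras, that is, maximal right coideal subalgebras whose finite-dimensional simple modules are all one-dimensional. We give a short proof of the full theorem. Maximality follows from the observation that the negative part of any larger such algebra would be commutative. The proof uses no Lusztig automorphisms, root vectors or classification theorems for coideal subalgebras.

## 1. Introduction

### The theorem

Let $\mathfrak g$ be a finite-dimensional complex semisimple Lie algebra, with simple roots $\alpha_i$ and fundamental weights $\omega_i$ for $i\in I$. Let $\Lambda$ be the root lattice with its usual integral form. Let $q\in\mathbb C^\times$ not be a root of unity, and put $q_i=q^{(\alpha_i,\alpha_i)/2}$.

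The algebra $U=U_q(\mathfrak g)$ is generated by $E_i,F_i$ ($i\in I$) and the group $\{K_\mu:\mu\in\Lambda\}$. Writing $K_i=K_{\alpha_i}$, its relations are the quantum Serre relations and

$$
K_\mu E_i=q^{(\mu,\alpha_i)}E_iK_\mu,\qquad
K_\mu F_i=q^{-(\mu,\alpha_i)}F_iK_\mu,\qquad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
$$

It is a Hopf algebra with counit $\varepsilon$ and coproduct

$$
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad
\Delta K_\mu=K_\mu\otimes K_\mu .
$$

A subspace $D\subseteq U$ is a *right coideal* if $\Delta D\subseteq D\otimes U$. An algebra is *basic* if all its finite-dimensional simple modules are one-dimensional. A *Borel subalgebra* of $U$ is a maximal basic right coideal subalgebra.

Fix $J\subseteq I$ such that the roots $\alpha_j$, $j\in J$, are pairwise orthogonal. Put $a_i=0$ for $i\notin J$. For $j\in J$ choose $a_j,b_j\in\mathbb C^\times$ with

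$$
a_jb_j=t_j:=\frac{q_j^2}{(1-q_j^2)(q_j-q_j^{-1})}.
$$

Define

$$
e_i=(E_i+a_i)K_i^{-1}\quad(i\in I),\qquad f_j=F_j+b_jK_j^{-1}\quad(j\in J),
$$

and let $L=\{\mu\in\Lambda:(\mu,\alpha_j)=0\text{ for all }j\in J\}$. Consider the unital subalgebras

$$
A=\langle e_i:i\in I\rangle,\qquad B=\langle f_j:j\in J\rangle,\qquad T=\langle K_\mu:\mu\in L\rangle .
$$

Let $C=BTA$, where a product of subspaces means the span of the products.

**Theorem** (Lentner–Vocke [LV1, Theorem 3.3]).

- **(a)** $C$ is a right coideal subalgebra of $U$.
- **(b)** $C$ is basic.
- **(c)** Every basic right coideal subalgebra containing $C$ equals $C$. Thus $C$ is a Borel subalgebra.

In [LV1] the space $C$ is written $U^-[x]^{op}_{\phi_-}\,\mathbb C[L]\,\psi U^+_{\phi_+}$, with $a_j=\lambda^+_{\alpha_j}$ and $b_j=\lambda^-_{\alpha_j}$. The two outer factors are the images of $\langle F_j:j\in J\rangle$ and $\langle E_iK_i^{-1}:i\in I\rangle$ under the algebra homomorphisms $(\phi_\mp\otimes\mathrm{id})\Delta$. These send $F_j$ to $f_j$ and $E_iK_i^{-1}$ to $e_i$. So the outer factors are $B$ and $A$, and the two definitions agree.

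### Earlier work

The only previous proof of the full theorem that I know is the original one [LV1, §§3.2–3.4].

- For (a), it computes commutators with all character-shifted root vectors, using a calculus of iterated skew derivations developed over several pages.
- For (b), it uses induction in the Weyl group, Lusztig automorphisms, and smash product decompositions of Heckenberger and Schneider [HS].
- For (c), it reduces to triangular overalgebras whose Cartan part is a Hopf algebra. It describes these by the Heckenberger–Kolb classification [HK] and then examines an additional shifted root vector.

The sequel [LV2] treats the case $J=\varnothing$ in its Theorem 3.12, using the classification of homogeneous right coideal subalgebras. It also classifies the Borel subalgebras for $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$, and gives maximality among triangular subalgebras in type $A$.

### What is new

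The contribution of this note is the proof. Part (a) is a check on generators. Part (b) needs one eigenspace and one determinant. For (c), let $H$ be the subalgebra generated by all $F_i$ and $K_\mu$, and let $D\supseteq C$ be a basic right coideal subalgebra. We show that

1. $D=(D\cap H)A$;
2. $D\cap H$ is commutative;
3. $BT$ is its own centralizer in $H$.

These give $D=C$ at once. Steps 2 and 3 are the main new idea, and they replace the classification theory.

Step 1 follows the idea of subtracting leading terms in [LV1, §3.4], but needs no assumption on the Cartan part of $D$. Related leading-term arguments appear in [Kh] and [V]. The basicness of the quantum Weyl algebra is known [LV2, Lemma 3.7], and we reprove it within (b).

## 2. Standard facts

Let $U^+,U^0,U^-$ be generated by the $E_i$, the $K_\mu$ and the $F_i$ respectively. We quote only the following two facts.

**(F1)** [J, Theorem 4.21]. Multiplication $U^-\otimes U^0\otimes U^+\to U$ is bijective, the $K_\mu$ form a basis of $U^0$, and $U^\pm$ are presented by the quantum Serre relations.

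Hence $U^\pm$ are graded by word length. The Hopf subalgebra $H=U^-U^0$ is graded by $\deg F_i=1$ and $\deg K_\mu=0$. We write $H=\bigoplus_{n\ge0}H_n$, so that $H_0=U^0$.

For distinct $j,k\in J$, the elements $E_j,F_j,K_j$ commute with $E_k,F_k,K_k$. The $F_j$, $j\in J$, generate a polynomial ring $P$, because setting the other $F_i$ to zero leaves only commutativity among the Serre relations.

**(F2)** For each dominant integral weight $\lambda=\sum_i\lambda_i\omega_i$ there is a finite-dimensional simple module $V(\lambda)=U^-m$ with

$$
E_im=0,\qquad K_\mu m=q^{(\mu,\lambda)}m,\qquad
\operatorname{Ann}_{U^-}(m)=\sum_iU^-F_i^{\lambda_i+1}.
$$

This module is constructed in [J, 5.9]. It is simple by complete reducibility [R].

We grade $V(\lambda)$ by $V_k=H_km$. Then $E_iV_k\subseteq V_{k-1}$. For $k>0$, no nonzero vector of $V_k$ is killed by all $E_i$, since it would generate a proper submodule.

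Finally, fix $\nu\in L$ with

$$
(\nu,\alpha_i)>0\quad\text{for all }i\notin J.
$$

Any positive multiple of $\sum_{i\notin J}\omega_i$ lying in $\Lambda$ will do.

## 3. Proof of (a)

Let $i\in I$, $j\in J$ and $p=q^{(\alpha_i,\alpha_j)}$. The defining relations give

$$
\begin{aligned}
e_iF_j-pF_je_i&=p\,[E_i,F_j]K_i^{-1}=\delta_{ij}(1-q_j^2)\,t_j\,(1-K_j^{-2}),\\
e_iK_j^{-1}-pK_j^{-1}e_i&=(1-p)\,a_i\,K_i^{-1}K_j^{-1}.
\end{aligned}
$$

If $i\ne j$, then $a_i=0$ or $p=1$, so the second line vanishes. Adding $b_j$ times the second line to the first, we obtain in all cases

$$
e_if_j-q^{(\alpha_i,\alpha_j)}f_je_i=\delta_{ij}(1-q_j^2)\,t_j. \tag{1}
$$

For $\mu\in L$ we also have

$$
K_\mu e_i=q^{(\mu,\alpha_i)}e_iK_\mu,\qquad K_\mu f_j=f_jK_\mu. \tag{2}
$$

Using (1) and (2), we can move the $f_j$ to the left and the $e_i$ to the right in any word in the elements $e_i$, $f_j$ and $K_\mu$ ($\mu\in L$). So $C=BTA$ is the algebra generated by these elements. It is a right coideal because $\Delta K_\mu=K_\mu\otimes K_\mu$ and

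$$
\Delta e_i=1\otimes E_iK_i^{-1}+e_i\otimes K_i^{-1},\qquad
\Delta f_j=1\otimes F_j+f_j\otimes K_j^{-1}. \tag{3}
$$

This proves (a). ∎

## 4. Proof of (b)

Let $M$ be a finite-dimensional simple $C$-module. Since $K_\nu$ is invertible and $q$ is not a root of unity, $K_\nu$ has an eigenvalue $c$ on $M$ such that no $q^nc$ with $n\ge1$ is an eigenvalue. By (2), the $c$-eigenspace is killed by the $e_i$ with $i\notin J$ and is preserved by the other generators. It is therefore all of $M$, and

$$
e_iM=0\quad\text{for }i\notin J.
$$

Now fix $j\in J$ and consider the operator $z=f_je_j-t_j$ on $M$. Relation (1) says that

$$
e_jf_j-t_j=q_j^2z. \tag{4}
$$

The operators $e_jf_j$ and $f_je_j$ have the same characteristic polynomial. Hence $\det z=q_j^{2\dim M}\det z$, and so $\ker z\ne0$.

By (4) we have $e_jz=q_j^2ze_j$ and $zf_j=q_j^2f_jz$. Every other generator commutes with $z$ on $M$. So $\ker z$ is a nonzero submodule, and $z=0$. By (4) again, $e_jf_j=t_j=f_je_j$ on $M$.

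Thus all generators of $C$ commute on $M$, and $\dim M=1$. ∎

## 5. Proof of (c)

**Lemma 1.** *If $D$ is a right coideal subalgebra containing $A$, then $D=(D\cap H)A$.*

*Proof.* For a word $w=(i_1,\dots,i_n)$ of length $|w|=n$, write $E_w=E_{i_1}\cdots E_{i_n}$ and $e_w=e_{i_1}\cdots e_{i_n}$. Put

$$
U_n=\sum_{|w|\le n}HE_w,\qquad U_{-1}=0.
$$

The coproduct formulas give $\Delta U_n\subseteq U\otimes U_n$.

Let $|w|=n$. Modulo $U_{n-1}$, the element $e_w$ equals $E_{i_1}K_{i_1}^{-1}\cdots E_{i_n}K_{i_n}^{-1}$, which is a unit of $U^0$ times $E_w$. Together with (3), this gives

$$
\Delta e_w\equiv1\otimes e_w\pmod{U\otimes U_{n-1}}. \tag{5}
$$

Choose a set $\mathcal W$ of words such that the $E_w$, $w\in\mathcal W$, form a basis of $U^+$. By (F1) and induction on $n$, the $e_w$ with $w\in\mathcal W$ and $|w|\le n$ form a basis of the left $H$-module $U_n$. So for each $w\in\mathcal W$ we can define a linear functional on $U$ by

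$$
\xi_w\Big(\sum_{u\in\mathcal W}h_ue_u\Big)=\varepsilon(h_w)\qquad(h_u\in H).
$$

We show by induction on $n$ that $D\cap U_n\subseteq(D\cap H)A$. The case $n=-1$ is trivial. Let $d=\sum_{u\in\mathcal W}h_ue_u\in D\cap U_n$. By (5),

$$
\Delta d\equiv\sum_{|u|=n}\Delta(h_u)(1\otimes e_u)\pmod{U\otimes U_{n-1}}.
$$

For $|w|=n$ the functional $\xi_w$ vanishes on $U_{n-1}$. Since $\Delta H\subseteq H\otimes H$, we get

$$
(\mathrm{id}\otimes\xi_w)\Delta d=(\mathrm{id}\otimes\varepsilon)\Delta h_w=h_w .
$$

As $D$ is a right coideal, $h_w\in D\cap H$. Now apply the induction hypothesis to $d-\sum_{|w|=n}h_we_w\in D\cap U_{n-1}$.

The reverse inclusion $(D\cap H)A\subseteq D$ is clear. ∎

**Lemma 2.** *If $D$ is a basic subalgebra of $U$ containing $A$, then $D\cap H$ is commutative.*

*Proof.* Since $H_0$ is commutative, every commutator in $H$ lies in $H_{>0}=\bigoplus_{n>0}H_n$. It therefore suffices to show that $D\cap H_{>0}=0$. Suppose that $y$ is a nonzero element of this intersection. Let $y_n\ne0$ be its homogeneous component of lowest degree, so $n\ge1$.

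We first choose $\lambda$ so that $y_nm\ne0$ in $V(\lambda)$, by a standard argument (compare [J, 5.11]). Write $y_n=\sum_\mu u_\mu K_\mu$ with $u_\mu\in U^-$ of degree $n$. Then

$$
y_nm=u(\lambda)m,\qquad\text{where }u(\lambda)=\sum_\mu q^{(\mu,\lambda)}u_\mu .
$$

The element $u(\lambda)$ is the value at $(q_i^{\lambda_i})_{i\in I}$ of a nonzero Laurent polynomial with coefficients in $U^-$. Such a polynomial cannot vanish on a product of infinite subsets of $\mathbb C^\times$. So we can choose $\lambda$ with all $\lambda_i\ge n$ and $u(\lambda)\ne0$. By (F2), no nonzero element of $U^-$ of degree $n$ kills $m$. Hence $y_nm\ne0$.

Since $D$ is basic, a minimal nonzero $D$-submodule of $V(\lambda)$ is a line $\mathbb Cv$. Write $v=v_k+v_{k+1}+\cdots$ with $v_l\in V_l$ and $v_k\neq0$. For every $i$ we have $e_iv\in\mathbb Cv$, so the component of $e_iv$ of degree $k-1$ vanishes:

$$
0=E_iK_i^{-1}v_k=q_i^2K_i^{-1}E_iv_k .
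$$

Thus all $E_i$ kill $v_k$, which forces $k=0$. We may assume $v_0=m$.

Now $yv$ is nonzero, because its component of degree $n$ is $y_nm$. Its component of degree $0$ vanishes, while that of $v$ does not. So $yv\notin\mathbb Cv$, contradicting $y\in D$. ∎

**Lemma 3.** *If $y\in H$ commutes with $K_\nu$ and with all $f_j$, $j\in J$, then $y\in BT$.*

*Proof.* Assume $y\neq0$, and let $y_n=\sum_\mu u_\mu K_\mu$, with $u_\mu\in U^-$, be its component of highest degree. We use induction on $n$. Taking the components of degree $n$ in $[K_\nu,y]=0$ and of degree $n+1$ in $[f_j,y]=0$, we see that $y_n$ commutes with $K_\nu$ and with all $F_j$, $j\in J$.

Conjugation by $K_\nu$ multiplies each word in the $F_i$ by some $q^{-r}$ with $r\ge0$, and $r=0$ exactly when all its indices lie in $J$. So every $u_\mu$ lies in the polynomial ring $P=\mathbb C[F_j:j\in J]$. Consequently, for $j\in J$,

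$$
0=[F_j,y_n]=\sum_\mu\big(1-q^{-(\mu,\alpha_j)}\big)F_ju_\mu K_\mu .
$$

By (F1), and since $P$ is a domain, $u_\mu=0$ unless $\mu\in L$.

Replacing each $F_j$ by $f_j$ in $\sum_{\mu\in L}u_\mu K_\mu$ therefore gives an element $y'\in BT$ whose component of highest degree is $y_n$. The algebra $BT$ is commutative, so $y-y'$ again commutes with $K_\nu$ and the $f_j$. It is zero or has smaller degree, and hence lies in $BT$. ∎

**Proof of (c).** Let $D\supseteq C$ be a basic right coideal subalgebra. The algebra $D\cap H$ contains $K_\nu$ and the $f_j$, and it is commutative by Lemma 2. Lemma 3 gives $D\cap H\subseteq BT$. By Lemma 1,

$$
D=(D\cap H)A\subseteq BTA=C .
$$

This completes the proof of the theorem. ∎

## References

[HK] I. Heckenberger and S. Kolb, *Right coideal subalgebras of the Borel part of a quantized enveloping algebra*, Int. Math. Res. Not. (2011), 419–451. arXiv:0910.3505.

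[HS] I. Heckenberger and H.-J. Schneider, *Right coideal subalgebras of Nichols algebras and the Duflo order on the Weyl groupoid*, Israel J. Math. 197 (2013), 139–187.

[J] J. C. Jantzen, *Lectures on Quantum Groups*, Graduate Studies in Mathematics 6, American Mathematical Society, 1996.

[Kh] V. K. Kharchenko, *Triangular decomposition of right coideal subalgebras*, arXiv:1012.5057.

[LV1] S. Lentner and K. Vocke, *A family of new Borel subalgebras of quantum groups*, arXiv:1702.06223.

[LV2] S. Lentner and K. Vocke, *On Borel subalgebras of quantum groups*, arXiv:1905.05867.

[R] M. Rosso, *Finite dimensional representations of the quantum analog of the enveloping algebra of a complex simple Lie algebra*, Comm. Math. Phys. 117 (1988), 581–593.

[V] K. Vocke, *On right coideal subalgebras of quantum groups*, arXiv:1804.10007.
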